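\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Sc}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of the bound for Steklov zeta-invariants]{A short proof of the lower bound for Steklov zeta-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth real function $a$ on the unit circle, Jollivet and Sharafutdinov bounded the zeta-invariant $Z_m(a)=\Tr[(a\Lambda)^{2m}-(aD)^{2m}]$ from below by a Sobolev seminorm of $a^m$. We give a short elementary proof of their estimate, with an explicit constant. It uses the Cauchy--Schwarz inequality for finite matrices and one finite difference of a polynomial. We also give short proofs of their description of the real zeros of $Z_m$ and of their compactness theorem for isospectral families.
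\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded simply connected planar domain $\Omega$ with smooth boundary. Its {\it Steklov spectrum} consists of the numbers $\lambda$, counted with multiplicity, for which a nonzero harmonic function on $\Omega$ satisfies $\partial u/\partial\nu=\lambda u$ on $\partial\Omega$.

This eigenvalue problem can be moved to the unit circle $\Sc=\{e^{i\theta}\}$. Write $u=\sum_{n\in\Z}\hat u_ne^{in\theta}$ for $u\in C^\infty(\Sc)$, and define two operators by
$$
De^{in\theta}=ne^{in\theta},\qquad \Lambda e^{in\theta}=|n|e^{in\theta}.
$$
If $\Phi$ maps the unit disk conformally onto $\Omega$ and $a=1/|\Phi'|$ on $\Sc$, then the Steklov spectrum of $\Omega$ is the spectrum of $a\Lambda$. We denote the latter by $\Sp(a)$ for any positive $a\in C^\infty(\Sc)$. When $\psi$ is the boundary map of a conformal or anticonformal automorphism of the disk, the function $(a\circ\psi)/|\psi'|$ is called {\it conformally equivalent} to $a$. It has the same spectrum as $a$; see \cite{JS14}.

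The {\it zeta-invariants} of $a\in C^\infty(\Sc)$ are the numbers
\begin{equation}\label{def}
Z_m(a)=\Tr[(a\Lambda)^{2m}-(aD)^{2m}]\qquad(m=1,2,\dots).
\end{equation}
The existence of the trace is checked in Section 3. For positive $a$ these numbers depend only on $\Sp(a)$; see \cite{E1} and \cite[Theorem 2.1]{MS}. Edward \cite{E1} computed
\begin{equation}\label{edward}
Z_1(a)=\frac23\sum_{n\ge2}(n^3-n)|\hat a_n|^2
\end{equation}
for real $a$, and Malkovich and Sharafutdinov \cite{MS} expanded every $Z_m(a)$ in Fourier coefficients. Our subject is the main theorem of Jollivet and Sharafutdinov \cite[Theorem 1.1]{JS}, stated here with an explicit constant.

\begin{theorem}\label{main}
Let $m\ge1$ be an integer, let $a\in C^\infty(\Sc)$ be real, and put $b=a^m$. Then
$$
Z_m(a)\ge c_m\sum_{j=m+1}^\infty j^{2m+1}|\hat b_j|^2,
\qquad\text{where}\quad c_m=\frac{4\,((m-1)!)^2}{(4m)^{2m+1}}.
$$
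In particular, $Z_m(a)\ge0$.
\end{theorem}

The only earlier proof we know is the one in \cite{JS}. The argument of \cite{JS18} gives $Z_m(a)\ge0$, but only for positive $a$. Jin and Wang have recently extended the estimate to annular surfaces \cite{JW1}, and isospectral compactness to all smooth planar domains \cite{JW2}; for the simply connected case they refer to \cite{JS}.

The proof in \cite{JS} takes place in an algebra of pseudodifferential operators, where each trace needs a counterterm. It establishes a cyclicity property of these regularized traces, then the monotonicity of a sequence of maxima of them, and finally the uniform positivity of a sequence of Hermitian forms. We truncate the Fourier series before proving any inequality, and this removes the regularized traces altogether. What remains is a special case of H\"older's inequality for matrices, which we prove in a few lines by adapting Dyson's argument from the proof of the Golden--Thompson inequality \cite[Section 2.2]{FT}. A finite difference replaces the Hermitian forms and supplies the constant.

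Several ideas are retained from \cite{JS}. These are the operators $L$ and $H$, the use of the Cauchy--Schwarz inequality on an extremal product of them, and the intermediate estimate of Lemma \ref{fourier} below, including its polynomial structure (compare \cite[Lemma 3.1]{JS}). No result of \cite{JS} is assumed.

The two other principal results of \cite{JS} also have short proofs. The first answers, for real functions, a question from \cite{MS}.

\begin{theorem}\label{null}
Let $m\ge1$ and let $a\in C^\infty(\Sc)$ be real. Then $Z_m(a)=0$ exactly when $\hat a_n=0$ for all $|n|\ge2$.
\end{theorem}

The second strengthens a theorem of Edward \cite{E2} on precompactness in Sobolev spaces of low order.

\begin{theorem}\label{compact}
Every sequence of positive functions in $C^\infty(\Sc)$ with a common Steklov spectrum has a subsequence which, after its terms are replaced by conformally equivalent functions, converges in $C^\infty(\Sc)$ to a positive function.
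\end{theorem}

Sections 2 and 3 contain the whole proof of Theorem \ref{main}. Theorems \ref{null} and \ref{compact} are treated in Sections 4 and 5, which are independent of each other.

\section{Words in two matrices}

Fix an integer $m\ge1$, a finite Hermitian matrix $L$, and a matrix $H=\diag(\eps_n)$ of the same size with $\eps_n=\pm1$. The norm $\|X\|=(\Tr XX^*)^{1/2}$ does not change when $X$ is multiplied by $H$. We call the formal products
$$
LE_1LE_2\cdots LE_{2m}\qquad\text{and}\qquad LE_1L\cdots E_{m-1}L,\qquad E_i\in\{I,H\},
$$
{\it words} and {\it half-words}, respectively. The {\it weight} of such a product is the number of its factors $H$.

\begin{lemma}\label{words}
Every half-word $X$ satisfies $\|X\|^2\le\Tr L^{2m}$.
\end{lemma}

\begin{proof}
Let $M$ be the largest value of $|\Tr W|$ over all words $W$. For a half-word $X$, the product $XX^*$ is a word of twice the weight, so $\|X\|^2\le M$. It remains to show that $M=\Tr L^{2m}$.

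Among the words with $|\Tr W|=M$ choose one of least weight $w$, and suppose that $w>0$. After a cyclic shift, $W=XE_mYH$, where $X$ and $Y$ are half-words of total weight less than $w$. The Cauchy--Schwarz inequality gives
$$
M\le\|XE_m\|\,\|YH\|\le\tfrac12\big(\|X\|^2+\|Y\|^2\big)\le M.
$$
So both words $XX^*$ and $YY^*$ have trace $M$. One of them has weight less than $w$, a contradiction. Thus $w=0$ and $W=L^{2m}$.
\end{proof}

The half-word $G=(LH)^{m-1}L$ is Hermitian, and $(LH)^{2m}=(GH)^2$. Hence Lemma \ref{words} yields
\begin{equation}\label{matrix}
\begin{aligned}
\Tr[L^{2m}-(LH)^{2m}]&\ge\|G\|^2-\Tr(GH)^2\\
&=\sum_{n,k}(1-\eps_n\eps_k)|G_{nk}|^2=4\sum_{\eps_n=1,\ \eps_k=-1}|G_{nk}|^2.
\end{aligned}
\end{equation}

\section{Proof of Theorem \ref{main}}

In the basis $\{e^{in\theta}\}$, the $(n_0,n_{2m})$ entry of $(a\Lambda)^{2m}-(aD)^{2m}$ is the sum over $n_1,\dots,n_{2m-1}$ of the terms
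\begin{equation}\label{term}
\big(|n_1\cdots n_{2m}|-n_1\cdots n_{2m}\big)\,\hat a_{r_1}\cdots\hat a_{r_{2m}},\qquad r_i=n_{i-1}-n_i.
\end{equation}
A term vanishes unless two of the $n_i$ have opposite signs, and in that case all $|n_i|$ are at most $R=|r_1|+\dots+|r_{2m}|$. So for given $r_1,\dots,r_{2m}$ there are at most $2R+1$ nonzero terms, each bounded by $2R^{2m}|\hat a_{r_1}\cdots\hat a_{r_{2m}}|$. Since the $\hat a_r$ decay rapidly, the terms \eqref{term} are absolutely summable over all of $\Z^{2m+1}$. The operator in \eqref{def} is therefore of trace class, and $Z_m(a)$ is the sum of the terms \eqref{term} with $n_0=n_{2m}$. This is the expansion of \cite{MS}.

For an integer $j\ge2$, put
$$
p_j(x)=\sum_{r_1+\dots+r_m=j}\hat a_{r_1}\cdots\hat a_{r_m}\prod_{i=1}^{m-1}(x-r_1-\dots-r_i).
$$
The series converges absolutely. It defines a polynomial of degree at most $m-1$ whose coefficient of $x^{m-1}$ is $\hat b_j$.

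\begin{lemma}\label{fourier}
For real $a\in C^\infty(\Sc)$,
$$
Z_m(a)\ge4\sum_{j=2}^\infty\sum_{n=1}^{j-1}n(j-n)\,|p_j(n)|^2.
$$
\end{lemma}

\begin{proof}
Let $\eps_n=1$ for $n\ge0$ and $\eps_n=-1$ for $n<0$, and consider the Hermitian matrices
$$
L_N=\big(\sqrt{|nk|}\;\hat a_{n-k}\big)_{|n|,|k|\le N},\qquad H_N=\diag(\eps_n)_{|n|\le N}.
$$
Since $\eps_n|n|=n$, the trace of $L_N^{2m}-(L_NH_N)^{2m}$ is the sum of the terms \eqref{term} with $n_0=n_{2m}$ and all $|n_i|\le N$. Hence
\begin{equation}\label{limit}
\Tr[L_N^{2m}-(L_NH_N)^{2m}]\to Z_m(a)\qquad(N\to\infty).
\end{equation}
Likewise, for $0<n<j\le N$, the $(n,n-j)$ entry of $(L_NH_N)^{m-1}L_N$ equals
$$
\sqrt{n(j-n)}\sum_{|n_1|,\dots,|n_{m-1}|\le N}n_1\cdots n_{m-1}\,\hat a_{n-n_1}\hat a_{n_1-n_2}\cdots\hat a_{n_{m-1}-n+j},
$$
where the sum means $\hat a_j$ if $m=1$. The substitution $n_i=n-r_1-\dots-r_i$ shows that this entry tends to $\sqrt{n(j-n)}\,p_j(n)$. Apply \eqref{matrix} to $L_N$ and $H_N$, keeping only the entries $(n,n-j)$ with $0<n<j\le J$ on the right. Let $N\to\infty$, and then $J\to\infty$.
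\end{proof}

Theorem \ref{main} follows at once from Lemma \ref{fourier} and the next lemma, applied to $p=p_j$ and $\beta=\hat b_j$ for each $j\ge m+1$.

\begin{lemma}\label{poly}
Let $p(x)=\beta x^{m-1}+\cdots$ be a complex polynomial of degree at most $m-1$. For every integer $j\ge m+1$,
$$
\sum_{n=1}^{j-1}n(j-n)\,|p(n)|^2\ge((m-1)!)^2\Big(\frac{j}{4m}\Big)^{2m+1}|\beta|^2.
$$
\end{lemma}

\begin{proof}
Put $h=\lfloor(j-1)/m\rfloor\ge1$, so that $mh<j\le2mh$. For each $s=1,\dots,h$, the finite difference of order $m-1$ with step $h$ is
$$
\sum_{i=0}^{m-1}(-1)^{m-1-i}\binom{m-1}{i}p(s+ih)=(m-1)!\,h^{m-1}\beta.
$$
The binomial coefficients add up to $2^{m-1}$, so one of the points $n=s+ih$ satisfies
$$
|p(n)|\ge(m-1)!\,(h/2)^{m-1}|\beta|.
$$
At this point $n\ge s$ and $j-n\ge h+1-s$. Different values of $s$ give different points, and
$$
\sum_{s=1}^hs(h+1-s)=\tfrac16h(h+1)(h+2)\ge(h/2)^3.
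$$
The sum in the lemma is thus at least $((m-1)!)^2(h/2)^{2m+1}|\beta|^2$, and $h/2\ge j/(4m)$.
\end{proof}

\section{The zeros of a zeta-invariant}

As in \cite[Theorem 2.5 and Lemma 2.7]{JS}, we show that $Z_m(a)=0$ forces $L^2$ to commute with $H$. A second difference then takes the place of the complex analysis in \cite[Section 4]{JS}. The first step rests on a matrix inequality.

\begin{lemma}\label{comm}
For $m\ge2$ and matrices $L,H$ as in Section 2,
$$
\|(HL^2-L^2H)L^{m-2}\|^2\le2^{m-1}\Tr[L^{2m}-(LH)^{2m}].
$$
\end{lemma}

\begin{proof}
For $0\le k\le m-1$ put $X_k=(LH)^kL^{m-k}$ and $d_k=\Tr L^{2m}-\|X_k\|^2$. Lemma \ref{words} gives $d_k\ge0$. Since $X_{m-1}=G$ and $\Tr(GH)^2\le\|G\|^2$, we have $d_{m-1}\le\Tr[L^{2m}-(LH)^{2m}]$.

For $1\le k\le m-1$ set $U=(LH)^{k-1}L^{m-k-1}$ and $Y=L^2HU$. Then $X_k=LHUL$ and $X_{k-1}=UL^2$, so $\Tr[Y^*HX_{k-1}]=\|X_k\|^2$. Also $Y$ or $YH$ is a half-word, so $\|Y\|^2\le\Tr L^{2m}$. Consequently
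$$
0\le\|HX_{k-1}-Y\|^2=\|X_{k-1}\|^2+\|Y\|^2-2\|X_k\|^2\le2d_k-d_{k-1}.
$$
This gives $d_1\le2^{m-2}d_{m-1}$. For $k=1$ it also gives $\|HL^m-L^2HL^{m-2}\|^2\le2d_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{null}]
Suppose that $\hat a_n=0$ for $|n|\ge2$. In a nonzero term \eqref{term}, the indices $n_1,\dots,n_{2m}$ would change sign by steps of size at most one. One of them would then be zero, and the term would vanish after all. So $Z_m(a)=0$.

Conversely, let $Z_m(a)=0$. Theorem \ref{main} settles the case $m=1$, so let $m\ge2$. On $C^\infty(\Sc)$ define the symmetric operators $L=\Lambda^{1/2}a\Lambda^{1/2}$ and $H\colon e^{in\theta}\mapsto\eps_ne^{in\theta}$, and the skew-symmetric operator $C=HL^2-L^2H$. Each entry of a product of factors $L$ and $H$ is an absolutely convergent series, and the same product of $L_N$ and $H_N$ gives its partial sums. By Lemma \ref{comm} and \eqref{limit}, all entries of $CL^{m-2}$ vanish. Taking adjoints, we get $L^{m-2}C=0$.

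If $L^kv=0$ with $k\ge2$, then $\|L^{k-1}v\|_{L^2}^2=\langle L^kv,L^{k-2}v\rangle=0$. Hence $LC=0$. Since $HC=-CH$, it follows that $C^2=HL^2C+L^2CH=0$, and so $C=0$ by skew-symmetry.

For $0<n<j$, the $(n,n-j)$ entry of $C$ is $2\sqrt{n(j-n)}\,f_j(n)$, where
$$
f_j(n)=\sum_{r\in\Z}|n-r|\,\hat a_r\hat a_{j-r}.
$$
Thus $f_j(n)=0$ for $0<n<j$. For $n\ge2$ we conclude that
$$
0=f_{2n}(n-1)-2f_{2n}(n)+f_{2n}(n+1)=2\hat a_n^2.
$$
Finally, $\hat a_{-n}=\overline{\hat a_n}=0$.
\end{proof}

\section{Compactness of isospectral families}

The plan of this section is that of \cite{E2} and \cite[Section 5]{JS}. We use the spectral invariance of $Z_m$ and the invariance of $\Sp(a)$ under conformal equivalence, both quoted in the Introduction. We also use that $\Sp(a)$ determines $\ell=\int_0^{2\pi}d\theta/a$, through the Weyl law $\lambda_k\sim\pi k/\ell$ for its eigenvalues \cite{E1}. The following normalization is Edward's \cite[Proposition 1]{E2}; the proof is a variational form of the classical center-of-mass argument.

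\begin{lemma}\label{normal}
Each positive $a\in C^\infty(\Sc)$ is conformally equivalent to a function whose first Fourier coefficient is zero.
\end{lemma}

\begin{proof}
Let $\psi$ be the boundary map of a conformal automorphism sending $0$ to $w$. The derivative of $\psi^{-1}$ is the Poisson kernel $P_w(\theta)=(1-|w|^2)/|e^{i\theta}-w|^2$. So the mean value of $(a\circ\psi)/\psi'$ is
$$
F(w)=\frac1{2\pi}\int_0^{2\pi}aP_w^2\,d\theta\ge\frac{1+|w|^2}{1-|w|^2}\,\min a.
$$
Thus $F$ attains its minimum in the open disk. After replacing $a$ by the corresponding equivalent function, we may assume that the minimum is at $w=0$. Since $F(w)=\hat a_0+4\operatorname{Re}(w\hat a_1)+O(|w|^2)$, we get $\hat a_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
By Lemma \ref{normal}, we may assume that every term $a$ of the sequence has $\hat a_1=0$. All bounds below depend only on the common spectrum.

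We first bound $a$ from above and below (compare \cite[Propositions 3 and 4]{E2}). Theorem \ref{main} with $m=1$ bounds $\sum_n|n|^3|\hat a_n|^2$. For $0<t\le\pi$, the Cauchy--Schwarz inequality then gives
$$
|a(\theta\pm t)-a(\theta)|\le\sum_{n\ne0}|\hat a_n|\min(2,|n|t)\le\omega(t):=Kt\sqrt{\log(2\pi/t)}
$$
with a constant $K$. Put $\mu=\min a$. Since $\mu\le2\pi/\ell$ and $\omega$ is bounded, $a$ is bounded above. Moreover,
$$
\ell\ge\int_0^\pi\frac{dt}{\mu+\omega(t)}.
$$
The right-hand side tends to infinity as $\mu\to0$, because $1/\omega$ is not integrable at $0$. Hence $\mu$ is bounded below by a positive constant.

Now fix $m$. The upper bound on $a$ controls the Fourier coefficients of $a^m$ with $|j|\le m$, and Theorem \ref{main} controls the others. So $a^m$ is bounded in the Sobolev space $H^{m+1/2}(\Sc)$, and hence in $C^{m-1}(\Sc)$. In view of the lower bound, $a=(a^m)^{1/m}$ is bounded in $C^{m-1}(\Sc)$ too. As $m$ is arbitrary, the Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence converging in $C^\infty(\Sc)$. The lower bound makes its limit positive.
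\end{proof}

\begin{thebibliography}{99}

\bibitem{E1} J.~Edward, \emph{An inverse spectral result for the Neumann operator on planar domains}, J. Funct. Anal. \textbf{111} (1993), 312--322.

\bibitem{E2} J.~Edward, \emph{Pre-compactness of isospectral sets for the Neumann operator on planar domains}, Comm. Partial Differential Equations \textbf{18} (1993), 1249--1270.

\bibitem{FT} P.~J.~Forrester and C.~J.~Thompson, \emph{The Golden--Thompson inequality: historical aspects and random matrix applications}, J. Math. Phys. \textbf{55} (2014), 023503; arXiv:1408.2008.

\bibitem{JW1} Y.~Jin and Z.~Wang, \emph{Steklov spectral geometry for annular surfaces: inverse spectral results and isospectral compactness}, arXiv:2607.10108 (2026).

\bibitem{JW2} Y.~Jin and Z.~Wang, \emph{The Steklov determinant and compactness of isospectral planar domains}, arXiv:2608.22330 (2026).

\bibitem{JS14} A.~Jollivet and V.~Sharafutdinov, \emph{On an inverse problem for the Steklov spectrum of a Riemannian surface}, Contemp. Math. \textbf{615} (2014), 165--191.

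\bibitem{JS18} A.~Jollivet and V.~Sharafutdinov, \emph{An inequality for the Steklov spectral zeta function of a planar domain}, J. Spectr. Theory \textbf{8} (2018), 271--296.

\bibitem{JS} A.~Jollivet and V.~Sharafutdinov, \emph{Steklov zeta-invariants and a compactness theorem for isospectral families of planar domains}, J. Funct. Anal. \textbf{275} (2018), 1712--1755. Statement numbers and comparisons refer to arXiv:1611.05919.

\bibitem{MS} E.~Malkovich and V.~Sharafutdinov, \emph{Zeta-invariants of the Steklov spectrum of a planar domain}, Sibirsk. Mat. Zh. \textbf{56} (2015), 853--877; arXiv:1404.2117.

\end{thebibliography}

\end{document}
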